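\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Dn}{D_{2n}}
\newcommand{\Cn}{\mathcal{C}_n}
\newcommand{\cu}{\mathrm{cu}}
\newcommand{\As}{\mathrm{As}}

\begin{document}

\title{Crossing changes of coloured knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kricker and Moskovich classified knots coloured by a dihedral group $\Dn$ ($n$ odd) up to twist moves, by means of a $\Z_n$--valued invariant. A twist move may involve arbitrarily many strands. We give the classification for every bound on the number of strands. Four strands generate the whole relation. With two strands, that is, up to crossing changes between arcs of the same colour, there are infinitely many classes. We show that a complete invariant is obtained by adding twisted homology and Reidemeister torsion in characteristic two, and we determine its range. For colourings by an arbitrary finite conjugacy class, we give an algebraic criterion for crossing changes to suffice.
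\end{abstract}
\maketitle

\section{Introduction}

Every knot can be untied by crossing changes. If the knot carries a Fox colouring, the crossing changes which respect the colouring are those at which all arcs have the same colour. This paper determines which dihedrally coloured knots they relate. The known classification concerns a coarser relation, so we begin with some definitions.

\begin{defn}[$G$--coloured knots]
Let $G$ be a group generated by a conjugacy class $X$. A \emph{$G$--coloured knot} is an oriented knot $K\subset S^3$ with a surjection $\rho\colon\pi_1(S^3-K)\to G$, taken up to conjugation, which sends positive meridians to $X$. Their images are the \emph{colours} of the arcs of $K$.
\end{defn}

\begin{defn}[Twists]
Let $D$ be a disc meeting $K$ transversally in $r$ points, with $\partial D$ in $\ker\rho$. A \emph{twist on $r$ strands} puts a full twist into the strands through $D$. Equivalently, it is $\pm1$--framed surgery on $\partial D$. Coloured knots related by twists are \emph{$\rho$--equivalent}.
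\end{defn}

\begin{defn}[Homotopy]
A crossing is \emph{monochromatic} if its three arcs have the same colour. Coloured knots related by isotopies and by changes of monochromatic crossings are \emph{homotopic}, written $K\sim K'$.
\end{defn}

Our main concern is the group
\[
\Dn=\langle t,s\mid t^2=s^n=1,\ tst=s^{-1}\rangle,\qquad n\geq3\text{ odd}.
\]
We put $\Cn=\langle s\rangle$ and abbreviate the colour $ts^a$ to $a\in\Z_n$. Here a twist involves an even number of strands, and the twists on two strands are the monochromatic crossing changes.

Moskovich \cite{Mos06} introduced the \emph{coloured untying invariant} $\cu(K)\in\Z_n$, and showed that it classifies up to $\rho$--equivalence for $n=3,5$. Litherland and Wallace \cite{LW08} bounded the number of classes by $2n$ for prime $n$. Kricker and Moskovich \cite{KM09} then proved that, for all odd $n$, \emph{two $\Dn$-coloured knots are $\rho$--equivalent if and only if they have the same value of $\cu$, and every value is taken by a coloured $(2,q)$--torus knot}. We will use this theorem. Moskovich \cite{Mos11} later treated several families of metabelian groups, and Kjuchukova and Orr \cite{KO26} showed that $\cu$ is the obstruction to extending the colouring over a surface in the $4$--ball. None of these classifications limits the number of strands.

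\subsection*{Twists on two strands}

Let $\F$ be an algebraic closure of $\F_2$, and let $\zeta\in\F$ be an $n$th root of unity other than $1$. The colouring and $\zeta$ determine a rank one local system on the double branched cover $\Sigma(K)$. Let $d_K(\zeta)$ be the dimension of its first homology. Let $\tau_K(\zeta)\in\F$ be its symmetrized Reidemeister torsion, which is zero exactly when $d_K(\zeta)>0$ (see Section \ref{S:covers}). Choose a set $\Omega$ of representatives for the orbits of such $\zeta$ under squaring and inversion.

\begin{thm}\label{T:main}
Two $\Dn$-coloured knots are homotopic if and only if they have the same invariants $\cu$, $d$ and $\tau$. These invariants give a bijection from the set of homotopy classes to
\[
\Z_n\times\prod_{\zeta\in\Omega}\Bigl(\F_2(\zeta+\zeta^{-1})^{\times}\ \sqcup\ \{1,2,3,\ldots\}\Bigr),
\]
where the coordinate at $\zeta$ is $\tau_K(\zeta)$ if $d_K(\zeta)=0$, and is $d_K(\zeta)$ otherwise.
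\end{thm}

For three colours the torsion disappears.

\begin{cor}\label{C:three}
Two $D_6$-coloured knots are homotopic if and only if they have the same value of $\cu$ and their irregular $3$--fold branched covers have the same mod $2$ Betti number. Every $D_6$-coloured knot is homotopic to a connected sum of trefoils or to the $(2,9)$--torus knot.
\end{cor}

\subsection*{Twists on four strands}

Say that $(G,X)$ is of \emph{Wirtinger type} if $G$ is presented by the generators $X$ and the relations $xyx^{-1}=z$ which hold among them, together with the relations $x^2=1$ if $X$ consists of involutions. The group $\Dn$ is an example. Indeed, involutions $e_a$ with $e_be_ae_b=e_{2b-a}$ satisfy $e_a=e_0(e_0e_1)^a$, so they generate a group of order at most $2n$.

For an arbitrary pair $(G,X)$, the conjugation relations alone present a central extension $\As(X)$ of $G$, which is of Wirtinger type. Colourings by $G$ and by $\As(X)$ are the same thing, so the restriction loses nothing in the study of homotopy.

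\begin{thm}\label{T:four}
If $(G,X)$ is of Wirtinger type, then $\rho$--equivalence is generated by twists on at most four strands.
\end{thm}

Thus $\cu$ classifies $\Dn$-coloured knots up to twists on at most $r$ strands precisely when $r\geq4$, and Theorem \ref{T:main} covers $r=2,3$. Litherland and Wallace \cite[Section 1]{LW08} asked whether a finite list of moves generates $\rho$--equivalence, noting that this was known only for $n=3,5$. Theorem \ref{T:four} gives such a list for every $n$.

\subsection*{Other groups}

Call a finite simple $\Z G$--module \emph{quadratic} if $G$ acts on it non-trivially and $(x-1)^2$ acts as zero for $x\in X$. The invariant $d$ comes from the quadratic modules of $\Dn$. Such modules are the only reason why crossing changes can fail to suffice.

\begin{thm}\label{T:dichotomy}
Let $(G,X)$ be of Wirtinger type, with $X$ finite. If $G$ has no quadratic module, then $\rho$--equivalent knots are homotopic. If it has one, then every $\rho$--equivalence class contains infinitely many homotopy classes.
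\end{thm}

\subsection*{The approach}

We present a $\Dn$-coloured knot by attaching bands to a torus knot. The bands have a symmetric linking matrix over a finite ring, and the main task is to prove that this matrix determines the homotopy class. The difficulty is that bands of different colours may not pass through one another. The key step is that a band may nevertheless pass through \emph{itself}, whatever its colours at the crossing (Lemma \ref{L:self}).

Several ideas are borrowed. The monochromatic crossing change is the $RR$ move of \cite{Mos06}. Making meridians of equal colour commute imitates Milnor's link groups \cite{Mil54}. Lemma \ref{L:legs} is a form of edge crossing in Habiro's clasper calculus \cite{Hab00}, and Lemma \ref{L:delta} concerns the $\Delta$--move of Murakami and Nakanishi \cite{MN89}. The monoid in Proposition \ref{P:passes} is familiar from the Conway--Parker theorem \cite{FV91}. The invariance of $d$ is an instance of congruence of $3$--manifolds; see Gilmer \cite{Gil07}.

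\subsection*{Some further problems}
\begin{itemize}
\item Classify up to homotopy for other groups which have quadratic modules. For these Theorem \ref{T:dichotomy} says only that there are infinitely many classes.
\item Find a criterion like Theorem \ref{T:dichotomy} for infinite $X$.
\end{itemize}

\section{Invariants from the double branched cover}\label{S:covers}

Let $K$ be $\Dn$-coloured. Squares of meridians lie in $\ker\rho$, so $\rho$ induces a surjection $\chi\colon\pi_1\Sigma(K)\to\Cn$, well-defined up to inversion. The invariant $\cu(K)$ is the cup product of $\chi$ with its Bockstein, evaluated on $[\Sigma(K)]$ \cite{Mos06,LW08}. It therefore depends only on the bordism class of $(\Sigma(K),\chi)$.

Let $\F_\zeta$ be the local system given by $\chi$ and $s\mapsto\zeta$, and set
\[
d_K(\zeta)=\dim H_1(\Sigma(K);\F_\zeta).
\]
The covering involution inverts $\chi$, so $d_K(\zeta^{-1})=d_K(\zeta)$. If $d_K(\zeta)=0$, then $\F_\zeta$ is acyclic by duality and Euler characteristic. In that case let $\tau_K(\zeta)$ be the unique square root of the Reidemeister torsion of $\Sigma(K)$ with coefficients in $\F_\zeta\oplus\F_{\zeta^{-1}}$. This torsion has no indeterminacy, since the representation has determinant $1$ and the characteristic is $2$. We follow the convention of \cite{Tur01}, in which the torsion of an isomorphism $C_2\to C_1$ is its determinant. If $d_K(\zeta)>0$ we set $\tau_K(\zeta)=0$.

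The Frobenius automorphism gives $d_K(\zeta^2)=d_K(\zeta)$ and $\tau_K(\zeta^2)=\tau_K(\zeta)^2$. Also $\tau_K(\zeta^{-1})=\tau_K(\zeta)$. Hence $\tau_K(\zeta)\in\F_2(\zeta+\zeta^{-1})$, and $d_K$ and $\tau_K$ are determined by their values on $\Omega$.

\begin{lem}\label{L:invariance}
The functions $d_K$ and $\tau_K$ are homotopy invariants.
\end{lem}

\begin{proof}
A ball around a monochromatic crossing lifts to a solid torus on which $\chi$ is trivial. Changing the crossing refills its complement along a slope congruent to the old one modulo $2$. In characteristic $2$ the two Mayer--Vietoris sequences therefore coincide, with the same bases for the homology of the solid torus and of its boundary. So the homology agrees, and by multiplicativity so does the torsion.
\end{proof}

\section{Ribbons}\label{S:ribbons}

In this section $(G,X)$ is any pair of Wirtinger type.

\subsection{Tools}

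By a \emph{meridian} we mean any conjugate of a small linking circle of $K$, with either orientation. A \emph{ribbon loop} is a product of two meridians which lies in $\ker\rho$. The two meridians then have the same colour, and they have opposite orientations unless $X$ consists of involutions.

\begin{lem}\label{L:kernel}
Let $Z\subset S^3-K$ be a subspace whose fundamental group is generated by meridians and maps onto $G$. The kernel of $\pi_1Z\to G$ is generated by ribbon loops.
\end{lem}

\begin{proof}
Ribbon loops generate a normal subgroup. The quotient has one generator for each colour, and these satisfy the defining relations of $G$.
\end{proof}

A \emph{ribbon} is an embedded rectangle which meets $K$ exactly in its two long sides and is encircled by a ribbon loop. A strand keeps its colour when it goes under a ribbon. A \emph{pass} moves one piece of ribbon through another. A full twist in a ribbon is a monochromatic crossing change, so we ignore such twists from now on. A pass between pieces of the same colour consists of four monochromatic crossing changes.

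A \emph{box} is an embedded cylinder $D^2\times I$ meeting $K$ in vertical strands. Some pairs of strands are declared to be ribbons, and the others are \emph{single}. A colour-preserving pure braid $\theta$, with one string for each ribbon and each single strand, can be inserted in the box without changing the colouring outside. We call $\theta$ \emph{negligible} if its insertion never changes the homotopy class, in any knot and any box with the given colours. Negligible braids form a normal subgroup of the colour-preserving ones.

Boxes and ribbons can be shrunk towards trees, so paths may be assumed to avoid them. Since $\rho$ is onto, such a path can reach $K$ with any prescribed colour. We can therefore enlarge a box to contain extra single strands of any colours we like. In particular, \emph{a braid is negligible if it becomes so after vertical strands are added at the side}.

Given a ribbon $u$ in a box and a loop $\gamma$ in the disc punctured by the other strings, let $P(\gamma)$ be the braid in which $u$ travels along $\gamma$. It preserves colours if $\rho(\gamma)$ commutes with the colour of $u$. It is negligible if $\gamma$ is a meridian or a ribbon loop with the colour of $u$, for it is then undone by monochromatic crossing changes.

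\begin{lem}\label{L:deletion}
Suppose that a pure braid $\theta$ has two strings $p,q$ such that deleting either one makes $\theta$ trivial. Then $\theta$ is negligible in each of the following cases.
\begin{enumerate}
\item Both $p$ and $q$ are single, and all single strands have the same colour.
\item There are no single strands, and $p$ and $q$ have the same colour.
\end{enumerate}
\end{lem}

\begin{proof}
Since deleting $p$ trivializes $\theta$, the braid is obtained by pushing $p$ along a loop. Since deleting $q$ does too, this loop is a product of conjugates of loops around $q$. So $\theta$ is undone by crossing changes between $p$ and $q$. In both cases $p$ and $q$ keep their common colour throughout the box.
\end{proof}

A pure braid is \emph{Brunnian} if deleting any one string makes it trivial. For $k\geq2$, consider the statement
\begin{quote}
$(B_k)$\quad Every Brunnian braid on $k$ ribbons, of any colours, is negligible.
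\end{quote}
Thus $(B_2)$ says that passes preserve the homotopy class. By Lemma \ref{L:deletion}(2), $(B_k)$ holds when $k>|X|$.

\subsection{Reducing twists to passes}

A pass is a twist on four strands followed by two twists on two strands. So Theorem \ref{T:four} follows from the next result.

\begin{prop}\label{P:passes}
Every twist is a composite of passes and monochromatic crossing changes.
\end{prop}

\begin{proof}
Let $D$ be the twisting disc. A system of disjoint lassos in $D$ records $D\cap K$ as a word $w$ in letters $x^{\pm1}$, $x\in X$, whose product in $G$ is $1$. Changes of lassos realize the Hurwitz moves $p\,q\leftrightarrow(pqp^{-1})\,p$. Let $\mathcal H$ be the monoid of words modulo these moves. Call a two-letter word with product $1$ a \emph{pair}. Pairs are central in $\mathcal H$.

Identify elements of $\mathcal H$ which become equal after each is multiplied by some pairs. The quotient is a group in which the defining relations of $G$ hold. Hence $wz=z'$ in $\mathcal H$, where $z$ and $z'$ are products of pairs. Let $\bar z$ be the formal inverse of $z$. By centrality $z\bar z$ is a product of pairs of the form $xx^{-1}$, and $w\,z\bar z=z'\bar z$ is a product of pairs.

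We can multiply $w$ by any prescribed pair $xx^{-1}$ by pushing a finger of $K$ through $D$, avoiding $\partial D$. The finger may cross $D$ on its way, but this only contributes further pairs. So after an isotopy $w$ is a product of pairs, which means that the strands through $D$ are grouped into ribbons. A full twist on these is undone by passes and by full twists in the individual ribbons.
\end{proof}

\subsection{Moving a box}

A box containing $k$ ribbons and no single strands is a regular neighbourhood of a \emph{star}. This consists of $k$ legs, framed by the vertical direction, which join a centre to cross-sections of the ribbons, called its \emph{feet}. We orient the ribbons upwards. Conversely, a star whose framing points along the oriented ribbons at its feet determines a box. Several feet may lie on one long ribbon.

\begin{lem}\label{L:legs}
Assume $(B_{k+1})$, and let $\theta$ be a Brunnian braid on $k$ ribbons. Suppose that two stars differ only in the interior of one leg, and that the two versions of this leg form a loop in $\ker\rho$. Then inserting $\theta$ along the two stars gives homotopic knots.
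\end{lem}

\begin{proof}
We check that three changes of the leg are harmless.

\emph{The leg crosses a ribbon.} The old and new stars lie in one horizontal disc, on either side of this additional ribbon. The two insertions are braids $\theta_1,\theta_2$ on $k+1$ ribbons. They agree when the additional ribbon is deleted, and both become trivial when any other is deleted. So $\theta_1^{-1}\theta_2$ is Brunnian, and hence negligible.

\emph{The leg crosses a leg.} Shorten the leg being crossed by pulling the ribbon at its foot along it, as a finger, until it is past the crossing point. For a self-crossing, pull it only past the point nearer the foot. This is an isotopy, and it turns the change into two changes of the first kind.

\emph{The framing changes by a full twist.} Pull the ribbon along the whole leg. The change becomes a full twist between the two sides of the finger, which have the same colour.

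So the leg may be homotoped freely in the complement of $K$ and of the short ribbons at the feet. By Lemma \ref{L:kernel}, it remains to multiply it by a ribbon loop. To do so, pull two fingers of $K$ along the two meridians until they form a ribbon beside the leg, and let the leg cross this ribbon.
\end{proof}

\section{Band presentation approach}\label{S:dihedral}

In this section $G=\Dn$ and we prove Theorem \ref{T:main}. Conjugating the colour $a$ by the colour $c$ gives $2c-a$.

\subsection{Two moves on ribbons}

\begin{lem}\label{L:delta}
Statement $(B_3)$ holds for $\Dn$.
\end{lem}

\begin{proof}
Normalize the colour of the first ribbon $u$ to be $0$. Let $Y(y,z)$ be the assertion for the case in which the other two have colours $y$ and $z$. It is symmetric in $y$ and $z$, and $Y(0,z)$ holds by Lemma \ref{L:deletion}(2). Let $v,w$ be lassos from $u$ around the other two ribbons. The Brunnian braids are the $P(\gamma)$ with $\gamma$ in the commutator subgroup of $\langle v,w\rangle$.

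Add two single strands of a colour $c$, with meridians $m$ and $m'$. Put
\[
v'=mvm^{-1},\qquad w'=m'wm'^{-1}.
\]
We place $m'$ next to $w$, so that $v$ and $w'$ are represented by disjoint embedded lassos. Work in the quotient of $\rho^{-1}\langle t\rangle$ by the loops $\gamma$ for which $P(\gamma)$ is negligible. We must show that $v$ and $w$ commute there.

First take $c=0$. Then $m'=1$ in the quotient, so $w'=w$. The ribbon loop $w'$ has colour $-z$. Applying $Y(y,-z)$ in a neighbourhood of the lassos $v$ and $w'$, we find that $Y(y,-z)$ implies $Y(y,z)$.

Next take $2c=y$. The loop $[v^{-1}v',\,w^{-1}w']$ becomes trivial when either single strand is deleted. By Lemma \ref{L:deletion}(1) it is trivial in the quotient. So is $v'$, which has colour $0$. Hence $v$ commutes with $w^{-1}w'$. Now $w'$ has colour $y-z$. If $Y(y,y-z)$ holds, then $v$ commutes with $w'$, and therefore with $w$.

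Together, these steps show that $Y(y,z-y)$ implies $Y(y,z)$. The Euclidean algorithm, applied to non-negative integers representing $y$ and $z$, completes the proof.
\end{proof}

\begin{lem}\label{L:self}
Passing a ribbon through itself does not change the homotopy class of a $\Dn$-coloured knot.
\end{lem}

\begin{proof}
Such a pass inserts a positive or negative clasp along a two-legged star with both feet on the ribbon $u$. The legs and the part of $u$ between the feet form a loop. Base it at the first foot, and let $g\in\Dn$ be its image. The feet can be slid along $u$, and the centre can be placed next to the first foot. By Lemmas \ref{L:legs} and \ref{L:delta}, the homotopy class of the result depends only on $g$ and on the sign of the clasp.

We may assume that $g$ is a reflection. Otherwise pull $u$ along the second leg, and pass this finger through a strand of $K$ of its own colour. This is a homotopy, and it multiplies $g$ by a reflection.

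It now suffices to treat one example for each reflection $g$ and each sign. Take a box containing a piece of $u$ and one single strand $m$ of colour $g$. By an isotopy, wind $u$ once around $m$ and then once back. Seen from above, the first winding is a curl, whose sign depends on the direction of winding. Change the crossing of this curl. The associated loop is a meridian of $m$, as required.

If $m$ is ignored, we have only changed the crossing of a curl, so $u$ is still unknotted in the box. Straighten it by an isotopy. The complement of $u$ in the box has fundamental group $\Z$, and the linking number of $m$ with the core of $u$ has not changed. So $m$ can be returned to its original position by changing crossings of $m$ with itself. These are monochromatic, because $m$ keeps its colour on going under $u$ or under itself.
\end{proof}

\subsection{Band systems}

A \emph{band} on a coloured link is a rectangle meeting the link in its two short sides, its \emph{feet}. We require the two feet to have the same colour when compared along the band. A \emph{band move} replaces the feet by the long sides. The result is coloured so that the two colourings agree away from the band, and the band is a ribbon of it. A band move on a knot gives a knot exactly when the band is incoherent with the orientation.

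Fix a coloured $(2,q)$--torus knot $K_0$ and disjoint short arcs $J_1,J_2,\ldots$ on it. A \emph{band system} $\beta=(\beta_1,\ldots,\beta_r)$ consists of disjoint incoherent bands, where $\beta_i$ has both feet at fixed positions on $J_i$. Performing the band moves gives a coloured knot $K_\beta$, oriented like $K_0$ outside the $J_i$. Any subset of the bands also gives a knot.

\begin{prop}\label{P:existence}
If $\cu(K)=\cu(K_0)$, then $K\sim K_\beta$ for some band system $\beta$.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the set of coloured knots homotopic to some $K_\beta$. We first show that $\mathcal S$ is closed under incoherent band moves, with either orientation of the result. A band can be kept away from the crossing changes of a homotopy, so it suffices to consider a band $\gamma$ on $K_\beta$ itself. One of the two arcs between its feet has its orientation reversed by the move. Shrink this arc and slide it into $J_{r+1}$. Then push $\gamma$ off the ribbons $\beta_i$. Now $(\beta,\gamma)$ is a band system.

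Next let $K$ and $K'$ differ by a pass. Cutting one of the two ribbons gives a link $L$, with bands $\gamma$ and $\gamma'$ such that $K=L_\gamma$ and $K'=L_{\gamma'}$. If $L$ is a knot, this relates $K$ to $K'$ by two incoherent band moves. Otherwise choose a band $\delta$ joining the two components of $L$ and missing $\gamma$ and $\gamma'$. Add a half twist if necessary to make it incoherent. Then
\[
L_\gamma,\quad L_{\gamma,\delta},\quad L_\delta,\quad L_{\gamma',\delta},\quad L_{\gamma'}
\]
are all knots, and consecutive ones differ by a band move. So $\mathcal S$ is closed under passes. By Proposition \ref{P:passes} it contains the $\rho$--equivalence class of $K_0$, and the theorem of Kricker and Moskovich applies.
\end{proof}

\subsection{The linking matrix}

Let $\Lambda$ be the subring of $\F_2[\Cn]/(1+s+\cdots+s^{n-1})$ fixed by $s\mapsto s^{-1}$. The elements
\[
[a]=s^a+s^{-a},\qquad 1\leq a\leq\tfrac{n-1}{2},
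\]
form a basis over $\F_2$. Evaluation at the roots in $\Omega$ identifies $\Lambda$ with the product of the fields $\F_2(\zeta+\zeta^{-1})$.

Let $\hat M$ be the regular $\Dn$--cover branched over $K_0$. It is the $n$--fold cover of the lens space $\Sigma(K_0)$, so $H_1(\hat M)$ has odd order and mod $2$ linking numbers are defined. The core of $\beta_i$ lifts to $n$ circles, framed by the lifts of the band and permuted freely by $\Cn$. Exactly one of them, $\hat\beta_i$, is preserved by $t$. Define
\[
A_{il}=\sum_{a\in\Z_n}\mathrm{Link}(\hat\beta_i,s^a\hat\beta_l)\,s^a,
\]
where self-linking means framing. Applying $t$ shows that the coefficients of $s^a$ and $s^{-a}$ agree. So $A$ is a symmetric matrix over $\Lambda$, the \emph{linking matrix} of $\beta$.

\begin{lem}\label{L:formula}
We have $\cu(K_\beta)=\cu(K_0)$, and
\[
d_{K_\beta}(\zeta)=\dim\ker A(\zeta),\qquad
\tau_{K_\beta}(\zeta)=\tau_{K_0}(\zeta)\det A(\zeta),\qquad \tau_{K_0}(\zeta)\neq0 .
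\]
\end{lem}

\begin{proof}
By the Montesinos trick \cite{Mon75}, $\Sigma(K_\beta)$ is obtained from $\Sigma(K_0)$ by surgery on the lifted cores, framed by the lifted bands. These curves lie in $\ker\chi$, so $\chi$ extends over the trace $W$ of the surgery. This proves the claim about $\cu$.

Take coefficients in $\F_\zeta$. The homology of $\Sigma(K_0)$ is an eigenspace of $H_*(\hat M;\F)$ for a non-trivial eigenvalue, so it vanishes. Hence $H_*(W)\cong H_*(W,\Sigma(K_0))$ lies in degree $2$, with basis the cores of the handles. Likewise $H_*(W,\Sigma(K_\beta))$ lies in degree $2$, with basis the cocores. The map from the first to the second is the twisted intersection form, whose matrix is $A(\zeta)$. The exact sequence of $(W,\Sigma(K_\beta))$ and multiplicativity of torsion give the formulas, since $A(\zeta^{-1})=A(\zeta)$.
\end{proof}

Applying the torsion formula to subsystems of one and two bands recovers $A_{ii}$ and $A_{ii}A_{ll}+A_{il}^2$. Square roots in $\Lambda$ are unique, so Lemma \ref{L:invariance} gives the following.

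\begin{cor}\label{C:recover}
The linking matrix of $\beta$ is determined by the homotopy classes of the knots given by the subsystems of $\beta$.\qed
\end{cor}

\begin{lem}\label{L:matrixmoves}
Let $\beta$ be a band system and let $a\neq0$.
\begin{enumerate}
\item For any $i$ and $l$, possibly equal, we can add $[a]$ to the entry $A_{il}=A_{li}$ by rerouting $\beta_i$, leaving the other entries unchanged.
\item For $i\neq l$ we can replace $A$ by $EAE^T$, where $E=I+[a]E_{il}$, without changing $K_\beta$.
\item We can replace $A$ by $A\oplus(1)$ without changing $K_\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Each modification in (1) and (2) is made at the tip of a finger of $\beta_i$. The curve $\hat\beta_i$ runs through two lifts of the finger, which are exchanged by $t$. As $\rho$ is onto, the path of the finger can be chosen to give any value of $a$ below.

(1) If $l\neq i$, pass the finger through $\beta_l$. Then $\hat\beta_i$ crosses $s^a\hat\beta_l$ and $s^{-a}\hat\beta_l$ once each. If $l=i$, wind the finger twice around a strand of $K_0$. A ball containing the winding lifts to $n$ balls. In each of them, two lifts of the band acquire a full twist about each other. So $\hat\beta_i$ crosses $s^a\hat\beta_i$ and $s^{-a}\hat\beta_i$ once each. Its framing changes by the same amount in its two balls, hence not at all modulo $2$.

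(2) Let $\Delta$ be a thin disc which contains the core of $\beta_l$ in its interior and is transverse to $\beta_l$. It meets $K_0$ only in the feet of $\beta_l$, so it is disjoint from $K_\beta$. Sliding the finger across $\Delta$ is therefore an isotopy of $K_\beta$. The disc lifts to annuli bounded by framing curves of the lifts of $\beta_l$. So upstairs $\hat\beta_i$ undergoes handleslides over $s^a\hat\beta_l$ and $s^{-a}\hat\beta_l$.

(3) Add a small band with one half twist. It lifts to split $\pm1$--framed unknots.
\end{proof}

\subsection{The matrix determines the knot}

\begin{prop}\label{P:uniqueness}
Band systems with the same linking matrix give homotopic knots.
\end{prop}

The proof is a count. Fix bands $\beta_1,\ldots,\beta_{i-1}$, and let $\Gamma$ be their union with $K_0$. We will divide the choices for $\beta_i$ into at most $|\Lambda|^i$ classes, and compare these with the $|\Lambda|^i$ possible columns $(A_{1i},\ldots,A_{ii})$.

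\subsubsection{Step 1: Elementary changes}

Let $\pi=\pi_1(S^3-\Gamma)$, based near $J_i$, and normalize the colour of $J_i$ to be $0$. A loop around $\beta_l$ is the product of the meridians of $K_0$ on the two sides of a foot. So it is a ribbon loop, and $\pi$ is generated by meridians of $K_0$. Put
\[
N=\ker(\rho\colon\pi\to\Dn),\qquad \Pi=\rho^{-1}\langle t\rangle .
\]
We keep $\beta_i$ fixed near its feet. Its core, closed up near $J_i$, is an element of $\pi$. The condition on the colours of the feet says that this element lies in $\Pi$.

Let $R$ be the normal subgroup of $\Pi$ generated by
\begin{enumerate}
\item[(a)] meridians of colour $0$;
\item[(b)] commutators $[m,m']$ of meridians of equal colour;
\item[(c)] commutators $[v,w]$ of ribbon loops.
\end{enumerate}
This list is invariant under conjugation by $\Pi$, so it generates $R$ as a subgroup. Take an element $\gamma$ of the list, and represent its one, two or four meridians by disjoint embedded lassos from the start of $\beta_i$ to $K_0$. A neighbourhood of the lassos is a box, in which we insert $P(\gamma)$. This multiplies the core of $\beta_i$ by $\gamma$. The braid is negligible: this is immediate for (a), and follows from Lemma \ref{L:deletion}(1) for (b) and from Lemma \ref{L:delta} for (c).

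An \emph{elementary change} of $\beta_i$ is such an insertion or its inverse, an isotopy in the complement of $\Gamma$, a full twist, or a pass of $\beta_i$ through itself. Incoherent bands with homotopic cores are related by changes of the last three kinds. Therefore two bands whose cores agree in $Q=\Pi/R$ are related by elementary changes.

Elementary changes can also be made in the presence of further bands $\beta_{i+1},\ldots,\beta_r$, which are pushed out of the boxes and carried along by the isotopies. By the above and Lemma \ref{L:self}, they preserve the homotopy class of the knot given by every subsystem. By Corollary \ref{C:recover}, they preserve the whole linking matrix.

\subsubsection{Step 2: Bound the order of $Q$}

By (a), $N$ maps onto $Q$. By (c) and Lemma \ref{L:kernel}, $Q$ is abelian. We obtain a surjection
\[
f\colon N/[N,N]\longrightarrow Q,
\]
written additively, whose source is a $\Dn$--module. By (a), $f(t\gamma)=f(\gamma)$, and $f$ vanishes on ribbon loops of colour $0$.

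The elements (b) generate a normal subgroup of $\pi$ contained in $N\cap R$. Let $\gamma\in N$ and let $m$ be a meridian whose image is the reflection $x$. Modulo that subgroup $m$ commutes with $\gamma m\gamma^{-1}$, and hence with $[m,\gamma]$. So $f((x-1)^2\gamma)=0$. Since $(x-1)^2=2(1-x)$, the map $2f$ is $\Dn$--invariant. Every ribbon loop is conjugate to one of colour $0$, so $2f=0$. Thus $Q$ is a vector space over $\F_2$.

Let $v_1,\ldots,v_{i-1}$ be loops around $\beta_1,\ldots,\beta_{i-1}$, and let $v_i$ be the square of a meridian. Killing these in $\pi$ leaves the group of $K_0$ modulo squares of meridians. This is the dihedral group of order $2|q|$, in which the image of $N$ has odd order. Hence $Q$ is spanned by the elements $f(gv_l)$, for $g\in\Dn$ and $l\leq i$.

Conjugate each $v_l=mm'$ so that it has colour $0$. By (b) it commutes with $m$, so $f(gtv_l)=f(gv_l)$. Thus $f(gv_l)$ depends only on the double coset $\langle t\rangle g\langle t\rangle$, and it vanishes for the trivial one. There are $\frac{n-1}{2}$ others. We conclude that
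\[
|Q|\leq 2^{\,i(n-1)/2}=|\Lambda|^i .
\]

\subsubsection{Step 3: Compare}

The column $(A_{1i},\ldots,A_{ii})$ is constant on each class of bands $\beta_i$ modulo elementary changes. By Lemma \ref{L:matrixmoves}(1) it takes every value in $\Lambda^i$. By Steps 1 and 2 there are at most $|\Lambda|^i$ classes. So two choices of $\beta_i$ with the same column are related by elementary changes.

Now let $\beta$ and $\beta'$ have the same matrix, and suppose that $\beta_l=\beta'_l$ for $l<i$. Elementary changes turn $\beta_i$ into $\beta_i'$, preserving both the matrix and the homotopy class of $K_\beta$. Induction on $i$ proves Proposition \ref{P:uniqueness}.\qed

\subsection{Proof of Theorem \ref{T:main}}

Homotopic knots have the same invariants, by Lemma \ref{L:invariance} and because $\cu$ is invariant under twists.

Conversely, let $K$ and $K'$ have the same invariants, and choose $K_0$ with the same value of $\cu$. By Proposition \ref{P:existence} they are given, up to homotopy, by band systems with matrices $A$ and $A'$. By Lemma \ref{L:matrixmoves}(3) we may assume that these have the same size $r$ and that each has a diagonal entry $1$. By Lemma \ref{L:formula} they have the same rank and determinant over each field factor of $\Lambda$.

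Over a finite field of characteristic $2$, a symmetric matrix with a non-zero diagonal entry is diagonalizable by congruence \cite{Alb38}. Every element is a square, so it is congruent to $I\oplus0$. Thus $A'=UAU^T$ over each factor, for some invertible $U$. If $A$ is non-singular over that factor, then $(\det U)^2=1$, so $\det U=1$. If $A$ is singular, we arrange $\det U=1$ by rescaling a basis vector in its radical.

So $A'=UAU^T$ with $U\in SL_r(\Lambda)$. Since $\Lambda$ is a product of fields and is spanned by the $[a]$, this group is generated by the matrices $I+[a]E_{il}$. Lemma \ref{L:matrixmoves}(2) and Proposition \ref{P:uniqueness} give $K\sim K'$.

Finally, $\cu(K_0)$ is arbitrary, and by Lemma \ref{L:matrixmoves} every diagonal matrix over $\Lambda$ is a linking matrix. By Lemma \ref{L:formula} every value in the statement occurs.\qed

\section{Colourings by other groups}

We now prove Theorem \ref{T:dichotomy}. Let $(G,X)$ be of Wirtinger type with $X$ finite. Let $\mathcal I\subset\Z G$ be the two-sided ideal generated by the elements $(x-1)^2$, $x\in X$. As $X$ is a conjugacy class, $\mathcal I$ is spanned by the elements $(x-1)^2g$.

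\subsection{Groups without a quadratic module}

\begin{lem}\label{L:algebra}
If $G$ has no quadratic module, then $g-1\in\mathcal I$ for all $g\in[G,G]$.
\end{lem}

\begin{proof}
The centre of $G$ is the kernel of its action on $X$, so it has finite index. By Schur's theorem $[G,G]$ is finite. Also $G=[G,G]\langle x\rangle$, and $x^j\equiv1+j(x-1)$ modulo $\mathcal I$. So $B=\Z G/\mathcal I$ is a finitely generated abelian group, and it embeds in the product of the finite rings $B/p^jB$, $p$ prime.

By hypothesis $G$ acts trivially on every composition factor of $B/p^jB$, so it acts on $B/p^jB$ through a finite $p$--group. A finite $p$--group generated by one conjugacy class is cyclic. Hence $[G,G]$ acts trivially on $B$.
\end{proof}

Suppose that $G$ has no quadratic module. By Proposition \ref{P:passes} it suffices to prove $(B_2)$. Since $(B_k)$ holds for $k>|X|$, we assume $(B_{k+1})$ and deduce $(B_k)$.

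Let $\theta$ be a Brunnian braid on $k$ ribbons, of colours $x_1,\ldots,x_k$, in a box for $K$. Divide the box into horizontal layers, each with its standard star. A \emph{$g$--star} is obtained from a standard star by rerouting its last leg, so that the loop going out along the new leg and back along the old one maps to $g\in G$. Given a list of signed elements $\epsilon_1g_1,\ldots,\epsilon_pg_p$, insert $\theta^{\epsilon_j}$ along a $g_j$--star in the $j$th layer, choosing the stars to be disjoint. By Lemma \ref{L:legs}, the homotopy class of the result depends only on the list. We claim that it is unchanged by three operations.

\emph{Exchanging adjacent terms.} Slide the feet of one star along the ribbons, through the braid inserted along the other. Loops which lie in the box of that braid and avoid the ribbons are in $\ker\rho$. So by Lemma \ref{L:legs} the dragged legs can be replaced by those of a star with the same label in a layer on the other side.

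\emph{Cancelling adjacent terms $+g$ and $-g$.} Choose the two stars to be parallel.

\emph{Adding the terms $+g,\,-xg,\,+x^2g,\,-xg$, or their negatives.} Enlarge the box of a $g$--star to contain two single strands of colour $x$, next to the start of the last leg. Letting that leg go around neither strand, the first, both, or the second gives stars with the four required labels. They give braids $\theta_{00},\theta_{10},\theta_{11},\theta_{01}$ in the enlarged box. The product $\theta_{00}\theta_{10}^{-1}\theta_{11}\theta_{01}^{-1}$ becomes trivial when either single strand is deleted, so it is negligible by Lemma \ref{L:deletion}(1).

Thus the result is a homotopy class $K[\lambda]$ which depends only on $\lambda=\sum\epsilon_jg_j\in\Z G/\mathcal I$. The group $[G,G]$ acts transitively on $X$, so we may choose $g\in[G,G]$ with $gx_kg^{-1}=x_1$. In the box of a $g$--star the first and last ribbons have the same colour, so $K[g]\sim K$ by Lemma \ref{L:deletion}(2). By Lemma \ref{L:algebra}, $K[1]=K[g]$. Since $K[1]$ is the result of inserting $\theta$ in the original box, $(B_k)$ follows.

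\subsection{Groups with a quadratic module}

Let $V$ be a quadratic module. Let $\nu(K)$ be the number of lifts of $\rho$ to $V\rtimes G$ which send each positive meridian of colour $x$ to an element $(f,x)$ with $f\in(x-1)V$. This number is finite and positive. Any two such elements over the same $x$ commute, because $x$ fixes $(x-1)V$. So the lifts correspond bijectively across a monochromatic crossing change, and $\nu$ is a homotopy invariant. It suffices to show that passes can always increase $\nu$.

Place a split unknot $O$ of colour $x$ next to an arc of $K$ of colour $x$. Let $m$ and $o$ be the meridians of this arc and of $O$. Let $v$ be a ribbon with one side on each, encircled by $om^{-1}$. Joining $K$ to $O$ by a trivial coherent band $u$ gives back $K$. By passing fingers of $u$ through $v$, we can turn the core of $u$ into any product
\[
\gamma=\prod_j h_j(om^{-1})^{\epsilon_j}h_j^{-1},\qquad h_j\in\pi_1(S^3-K).
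\]
Let $K'$ be the resulting knot. The element $\lambda=\sum\epsilon_j\rho(h_j)\in\Z G$ is arbitrary.

A lift for the split link $K\sqcup O$ consists of a lift for $K$ and a vector $p\in(x-1)V$, where $om^{-1}\mapsto(p,1)$. Then $\gamma\mapsto(\lambda p,1)$. The lift gives one for $K'$ provided that $o$ and $\gamma m\gamma^{-1}$ have the same image, that is, provided that
\[
p=(1-x)\lambda p .
\]
Distinct lifts remain distinct. Choose $p_0=(1-x)p_1\neq0$. As $V$ is simple, we can choose $\lambda$ with $\lambda p_0=p_1$. Then both $0$ and $p_0$ solve the equation, so $\nu(K')\geq2\nu(K)$. This completes the proof of Theorem \ref{T:dichotomy}.\qed

\section{Odds and ends}

\subsection{Three colours}

Let $M$ be the irregular $n$--fold branched cover of a $\Dn$-coloured knot. The permutation module $\F[\Dn/\langle t\rangle]$ is the sum of the trivial module and of one module induced from $\F_\zeta$ for each pair $\{\zeta,\zeta^{-1}\}$. Tensoring with the chain complex of the regular branched cover gives
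\[
\dim H_1(M;\F_2)=\sum_{\{\zeta,\zeta^{-1}\}}d_K(\zeta).
\]
For $n=3$ there is one such pair, and $\F_2(\zeta+\zeta^{-1})=\F_2$. This proves the first part of Corollary \ref{C:three}.

The two trefoils have $(\cu,d)=(\pm1,0)$, and the $(2,9)$--torus knot has $(0,0)$. Under connected sum of coloured knots $\cu$ is additive, and $d_{K\#K'}=d_K+d_{K'}+1$ by Mayer--Vietoris. So sums of $d+1$ trefoils realize all three values of $\cu$ for each $d\geq1$. This proves the second part.

\subsection{The torsion is needed}

Let $n=5$, and colour the $(2,5)$--torus knot $K$ so that $\tau_K(\zeta)=(\zeta+\zeta^{-1})^{-1}$. Let $K'$ be its mirror image with all colours doubled. This multiplies $\cu$ by $-4\equiv1$, so $K$ and $K'$ are $\rho$--equivalent. Both have $d=0$. But $\tau_{K'}(\zeta)=(\zeta^2+\zeta^{-2})^{-1}$ is the other generator of $\F_4^\times$, so they are not homotopic.

\subsection{Simple groups}

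Let $X$ be a class of elements of composite order in a finite simple group $G$. Then $\As(X)$ has no quadratic module. Indeed, on such a module of characteristic $p$ the element $x^p$ would act trivially, so the kernel of the action would map onto $G$. The action would then be abelian, hence generated by $x$, hence trivial. By Theorem \ref{T:dichotomy}, every twist along an unknot in the kernel of the lifted $\As(X)$--colouring is a composite of monochromatic crossing changes.

\end{document}
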